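\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\rno}{\mathbb{R}^{n+1}}
\newcommand{\bd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ak}{|A|^2_k}
\newcommand{\heat}{(\partial_t-\mathcal{L})}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\tr}{tr}

\title[Existence of the $Q_k$ flow on complete graphs]
{A short existence proof for the $Q_k$ flow on complete non-compact graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

This note gives a short proof of the theorem of Choi and Daskalopoulos
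\cite{CD} on the long time existence of complete convex graphs moving by the
$Q_k$-flow. Fix $1\le k\le n$, let $S_j$ be the $j$-th elementary symmetric
polynomial of the principal curvatures $\lambda_1,\dots,\lambda_n$, with
$S_0=1$, and put $Q_k=S_k/S_{k-1}$. A family of immersions
$F:M^n\times[0,T)\to\rno$ with complete convex images $\Sigma_t=F(M^n,t)$
solves the $Q_k$-flow starting at $F_0$ if
\begin{equation}\label{eq:flow}
\bd_tF=Q_k\,\vec n,\qquad F(\cdot,0)=F_0, \tag{$*$}
\end{equation}
where $\vec n$ is the inner unit normal.

Closed strictly convex solutions shrink to points, by the work of Andrews
\cite{A94,A07}. The non-compact theory began with the mean curvature flow
($k=1$), for which Ecker and Huisken \cite{EH} treated entire graphs, and
S\'aez and Schn\"urer \cite{SS} complete graphs over bounded domains. Among
fully nonlinear speeds, Holland \cite{Ho} studied $S_k^{1/k}$, and
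Alessandroni and Sinestrari \cite{AS} studied general speeds under a pinching
condition. The scheme of \cite{CD} was carried over to other speeds in
\cite{CDKL,LL}, and Xiao \cite{X} considered non-convex graphs. The existence
theorems of these last three papers have structure conditions which exclude
$Q_k$ for $k\ge2$.

We will prove the main result of \cite{CD} in the following form.

\begin{theorem}\label{thm:main}
Let $u_0$ be a smooth weakly convex function on a convex open set
$\Omega\subset\rn$, with graph $\Sigma_0$. Suppose that
\begin{enumerate}
\item[{\em (i)}] $u_0$ attains its minimum, and $u_0\ge0$;
\item[{\em (ii)}] $u_0(x)\to+\infty$ as $x$ tends to any point of $\bd\Omega$;
\item[{\em (iii)}] $u_0(x)\to+\infty$ as $|x|\to\infty$, if $\Omega$ is unbounded;
\item[{\em (iv)}] $Q_k>0$ on $\Sigma_0$.
\end{enumerate}
Let $R\in(0,+\infty]$ be the supremum of the radii of the balls contained in
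$\Omega$, and set
\[
T=\frac{k}{2(n-k+1)}\,R^2 .
\]
Then for every smooth immersion $F_0$ with $F_0(M^n)=\Sigma_0$, the flow
\eqref{eq:flow} has a complete convex solution which is smooth on
$M^n\times[0,T)$. Each $\Sigma_t$ is the graph of a smooth function on a
convex open set, and it again satisfies {\em (i)--(iv)}. In particular, the
solution exists for all time if $\Omega$ contains arbitrarily large balls.
\end{theorem}

\noindent{\em Discussion of the proof of Theorem \ref{thm:main}}:
As in \cite{CD}, the solution is a limit of closed solutions, and the
difficulty is to bound their curvature locally, without knowing that the
equation is uniformly parabolic. In \cite{CD} this takes three successive
estimates: one for the gradient, one for the speed, and one for the largest
principal curvature $\lambda_{\max}$. The last one follows Sheng, Urbas and
Wang \cite{SUW} and splits the principal directions into two groups. Xiao
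\cite[Theorem 3.3]{X} avoids the speed estimate, but keeps the gradient
estimate and the splitting.

We apply the maximum principle once, to the quantity
\[
\frac{\psi\,\lambda_{\max}}{s-r},\qquad
\psi=L^2-|F|^2-2nt,\qquad s=-\langle F,\vec n\rangle,
\]
where the origin is the center of an enclosed ball of radius $2r$. The
denominator is at least $r$ by convexity, so no preliminary estimate is needed.
The key observation is that in a principal frame
\[
\nabla_i s=-\tfrac12\lambda_i\nabla_i\psi .
\]
At a maximum point this identity orders the gradient terms in every direction
separately, and there are no cases to distinguish.

The ingredients of this test function are known. The denominator is due to Tso
\cite{T}, and the cut-off is that of \cite{EH}. Brendle and Huisken
\cite[Proposition 5.1]{BH} and Lynch \cite[Section 2]{Ly} combined similar
functions to bound the speed of flows which are assumed to be uniformly
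parabolic. The use of the off-diagonal second derivatives of the speed comes
from \cite{SUW}.

The approximation is also simpler. We use the level sets
\[
u_0(x)-x_{n+1}+\eps\,(1+|x|^2+x_{n+1}^2)=0,
\]
which are already smooth, closed, strictly convex and nested. They replace the
reflection, the envelopes, the mollification and the auxiliary mean curvature
flow of \cite{CD}. Finally, we obtain higher derivatives from the classical
Evans--Krylov and Schauder estimates, on which the closed case already rests.
Apart from standard identities and maximum principles, these estimates and the
closed case are all that we quote; see Theorems \ref{thm:closed} and
\ref{thm:classical}. No result of \cite{CD} is used.

\begin{notation}
The following conventions hold throughout.
\begin{enumerate}
\item $B_\rho(Y)$ is an open ball in $\rno$, $B_\rho=B_\rho(0)$, and $D_\rho$
is the open ball of radius $\rho$ about $0$ in $\rn$.
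\item $g_{ij}$ is the metric and $A=(h_{ij})$ is the second fundamental form,
so that $\nabla_i\nabla_jF=h_{ij}\vec n$. \emph{Strictly convex} means $A>0$.
\item $\dot Q$ and $\ddot Q$ are the derivatives of $Q_k$ as a function of a
symmetric matrix. At a diagonal matrix, $\dot Q$ is diagonal with entries
$q_i=\bd Q_k/\bd\lambda_i$. By homogeneity, $\sum_iq_i\lambda_i=Q_k$.
\item $\cL=\dot Q^{ij}\nabla_i\nabla_j$ and $\Ak=\sum_iq_i\lambda_i^2$.
\item $s=-\langle F,\vec n\rangle$ is the \emph{support function}. Given
$L>0$, the \emph{cut-off function} is $\psi=L^2-|F|^2-2nt$.
\end{enumerate}
\end{notation}

\section{Preliminaries}

In this section we collect standard facts about $Q_k$ and its flow, and we
deduce a local lower bound for the speed. We start with the closed case; see
\cite[Theorems 1.1 and 2.6]{A07}, and \cite{GH} for $n=1$.

\begin{theorem}[Closed solutions]\label{thm:closed}
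The function $Q_k$ is concave on the positive cone. Every smooth closed
strictly convex hypersurface generates a smooth strictly convex solution of
\eqref{eq:flow}, which exists until it shrinks to a point.
\end{theorem}

Let $\Gamma$ be the set of symmetric matrices $A\ge0$ with $S_k(A)>0$, that is,
with at least $k$ positive eigenvalues. Condition (iv) says that $A\in\Gamma$
on $\Sigma_0$. Since $S_{k-1}>0$ on $\Gamma$, the function $Q_k$ is smooth near
$\Gamma$.

\begin{proposition}
On $\Gamma$ we have
\begin{equation}\label{eq:q}
0<q_i\le1\qquad\text{and}\qquad S_k\ge Q_k^{\,k}.
\end{equation}
If $A$ is diagonal with $\lambda_1\ge\dots\ge\lambda_n>0$, then $q_i\ge q_1$
for all $i$, and every symmetric matrix $B$ satisfies
\begin{equation}\label{eq:concave}
\ddot Q(B,B)\le-\frac2{\lambda_1}\sum_i(q_i-q_1)B_{1i}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Write $S_{j;i}$ for $S_j$ evaluated at $\lambda_i=0$, and let $S_{-1}=0$. Then
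\[
q_i=\frac{S_{k-1;i}^2-S_{k;i}S_{k-2;i}}{S_{k-1}^2},
\qquad 0<S_{k-1;i}\le S_{k-1}.
\]
Newton's inequality $S_{j-1}S_{j+1}\le\frac j{j+1}S_j^2$ gives $0<q_i\le1$. It
also gives $Q_1\ge\dots\ge Q_k$, whence $S_k=Q_1\cdots Q_k\ge Q_k^{\,k}$.

For the remaining claims we may assume, by continuity, that the $\lambda_i$ are
distinct. Then \cite[Theorem 5.1]{A07} reads
\[
\ddot Q(B,B)=\sum_{i,j}\frac{\bd^2Q_k}{\bd\lambda_i\bd\lambda_j}B_{ii}B_{jj}
+2\sum_{i<j}\frac{q_i-q_j}{\lambda_i-\lambda_j}B_{ij}^2 .
\]
As $Q_k$ is concave and symmetric, the first sum and each of the quotients are
non-positive. We keep only the terms with $i=1$ of the second sum, and use
$0<\lambda_1-\lambda_j<\lambda_1$.
\end{proof}

\begin{proposition}
A smooth solution of \eqref{eq:flow} with $A\in\Gamma$ satisfies
\begin{align}
\bd_tg_{ij}&=-2Q_kh_{ij},\label{eq:g}\\
\heat h_{ij}&=\ddot Q(\nabla_iA,\nabla_jA)-2Q_kh_{il}h^l_j+\Ak h_{ij},
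\label{eq:h}\\
\heat Q_k&=\Ak Q_k,\label{eq:Q}\\
\heat\vec n&=\Ak\,\vec n,\label{eq:n}\\
\heat s&=\Ak s-2Q_k,\label{eq:s}\\
\heat\psi&\le0.\label{eq:psi}
\end{align}
\end{proposition}

\begin{proof}
Equations \eqref{eq:g}--\eqref{eq:Q} and $\bd_t\vec n=-\nabla Q_k$ hold for
every speed of degree one \cite[Section 3]{A94}. The Weingarten and Codazzi
equations give $\cL\vec n=-\nabla Q_k-\Ak\vec n$, and \eqref{eq:n} follows.
Since $\heat F=0$, the product rule gives \eqref{eq:s}, as well as
$\heat\psi=2\sum_iq_i-2n\le0$.
\end{proof}

The next bound is the analogue, for our cut-off, of \cite[Theorem 2.5]{CD}.

\begin{theorem}[Lower bound of speed]\label{thm:lower}
Let $\Sigma_t$ be a closed strictly convex solution of \eqref{eq:flow}. If
$Q_k\ge\delta>0$ on $\Sigma_0\cap B_L$, then $Q_k\ge\delta L^{-2}\psi$ at all
times.
\end{theorem}

\begin{proof}
The function $Q_k-\delta L^{-2}\psi$ is non-negative at $t=0$, and it is a
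supersolution of $\bd_t-\cL$ by \eqref{eq:Q} and \eqref{eq:psi}.
\end{proof}

\section{Curvature estimate}

We now prove the main estimate. It depends only on an enclosed ball and on the
initial curvature in a bounded region.

\begin{theorem}[Curvature estimate]\label{thm:curv}
Let $\Sigma_t$, $0\le t\le\tau$, be a closed strictly convex solution of
\eqref{eq:flow} which encloses $B_{2r}$ at all these times. If
$\lambda_{\max}\le\Lambda$ on $\Sigma_0\cap B_L$, then
\[
\psi\,\lambda_{\max}\le L^3r^{-2}\,e^{2nt/r^2}\max\{16,\,r\Lambda\}.
\]
\end{theorem}

\begin{proof}
The tangent planes of $\Sigma_t$ miss $B_{2r}$, so $\sigma=s-r\ge r$. Where
$\psi>0$ we also have $\sigma\le|F|\le L$. It is therefore enough to show that
\[
e^{-2nt/r^2}\,\frac{\psi\lambda_{\max}}{\sigma}
\le L^2r^{-2}\max\{16,\,r\Lambda\}.
\]
This holds at $t=0$. So we may assume that the left hand side has a positive
maximum, attained at a point $(p_0,t_0)$ with $t_0>0$.

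Choose an orthonormal principal frame at this point with
$\lambda_1\ge\dots\ge\lambda_n$. Extend its first vector to a time-independent
field $\xi$ near $p_0$, by parallel transport along the $g(t_0)$-geodesics from
$p_0$. The smooth function $\mu=h(\xi,\xi)/g(\xi,\xi)$ is at most
$\lambda_{\max}$, with equality at $(p_0,t_0)$. Hence, if we set
$w=\psi\mu/\sigma$, then $e^{-2nt/r^2}w$ is also maximal at $(p_0,t_0)$. From
now on we compute at this point. We have $\nabla w=0$ and
\begin{equation}\label{eq:max}
\frac{2n}{r^2}\le\frac{\heat w}{w}
=\frac{\heat(\psi\mu)}{\psi\mu}-\frac{\heat\sigma}{\sigma}.
\end{equation}

Put $a_i=\nabla_i\mu/\mu$ and
$b_i=-\nabla_i\psi/\psi=2\langle F,\nabla_iF\rangle/\psi$. Because
$\nabla_i\sigma=\lambda_i\langle F,\nabla_iF\rangle$, the equation $\nabla w=0$
becomes
\[
a_i=\Big(1+\frac{\lambda_i\psi}{2\sigma}\Big)\,b_i .
\]
The factor in parentheses lies between $1$ and $1+w/2$. Consequently
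\begin{equation}\label{eq:ab}
a_i^2\ge a_ib_i\quad\text{for each }i,\qquad\text{and}\qquad
\sum_ia_ib_i\le\frac{2L^2(2+w)}{\psi^2}.
\end{equation}

By \eqref{eq:g} and \eqref{eq:h}, we have
$\heat\mu=\ddot Q(\nabla_1A,\nabla_1A)+\Ak\mu$. The Codazzi equations give
$\nabla_1h_{1i}=\nabla_ih_{11}=\lambda_1a_i$. We use first \eqref{eq:concave}
and \eqref{eq:psi}, and then $q_i\ge q_1$ and \eqref{eq:ab}, to find
\begin{equation}\label{eq:num}
\begin{aligned}
\frac{\heat(\psi\mu)}{\psi\mu}
&\le\Ak-2\sum_i(q_i-q_1)a_i^2+2\sum_iq_ia_ib_i\\
&\le\Ak+2q_1\sum_ia_ib_i
\;\le\;\Ak+\frac{q_1}{\psi^2}\,4L^2(2+w).
\end{aligned}
\end{equation}
For the denominator, we combine \eqref{eq:s} with the inequalities
$r\lambda_i^2-2\lambda_i\ge\frac r2\lambda_i^2-\frac2r$, $q_i\le1$ and
$\sigma\ge r$. Since $\lambda_1=w\sigma/\psi$, this gives
\begin{equation}\label{eq:den}
\frac{\heat\sigma}{\sigma}
=\Ak+\frac1\sigma\sum_iq_i(r\lambda_i^2-2\lambda_i)
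\ge\Ak+\frac{q_1}{\psi^2}\,\frac{r^2w^2}{2}-\frac{2n}{r^2}.
\end{equation}

Insert \eqref{eq:num} and \eqref{eq:den} into \eqref{eq:max}. The terms $\Ak$
and $2n/r^2$ cancel, and after division by $q_1/\psi^2>0$ we are left with
\[
r^2w^2\le8L^2(2+w).
\]
Thus either $w\le2$ or $w\le16L^2/r^2$. As $r\le L$, the second bound holds in
any event.
\end{proof}

\section{Derivative estimates}

The two bounds above make the flow locally uniformly parabolic, and the rest of
the regularity theory is routine. We include the details because we need
estimates up to $t=0$. Below, $C^{m+\alpha}$ denotes the parabolic H\"older
spaces. Part (a) of the next theorem is found in \cite{K,W} (see also
\cite[Chapter XIV]{Li}), and part (b) in \cite[Theorem IV.10.1]{LSU}.

\begin{theorem}[Evans--Krylov and Schauder estimates]\label{thm:classical}
Given $\theta>0$, there is $\alpha=\alpha(n,\theta)\in(0,1)$ for which the
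following statements hold. In both, $0<r'<r$ and the bound depends only on the
constants named.
\begin{enumerate}
\item[{\em (a)}] Let $G(B,y,t)$ be concave in the symmetric matrix $B$, with
$\|G(B,\cdot)\|_{C^\alpha}\le C|B|$ and
$\theta\tr N\le G(B+N,\cdot)-G(B,\cdot)\le\tr N$ for $N\ge0$. Let $v$ be a
classical solution of $v_t=G(D^2v,y,t)+f$ in $D_r\times(-1,\tau]$, with
$|v|+\|f\|_{C^\alpha}\le C$. Then $v$ is bounded in
$C^{2+\alpha}(D_{r'}\times[0,\tau])$.
\item[{\em (b)}] Let $v$ be a smooth solution of $v_t=a^{ij}v_{ij}+b^iv_i$ in
$D_r\times[0,\tau]$, where $(a^{ij})\ge\theta I$. Suppose that $|v|$, the
$C^{m+\alpha}$ norms of the coefficients and the $C^{m+2+\alpha}$ norm of
$v(\cdot,0)$ are at most $C$. Then $v$ is bounded in
$C^{m+2+\alpha}(D_{r'}\times[0,\tau])$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:reg}
Let $v$ be a smooth function on $D_r\times[0,\tau]$ whose graphs, with the
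upward normal, move with normal speed $Q_k$. Suppose that
\[
|v|+|Dv|\le C,\qquad 0<\lambda_i\le C,\qquad Q_k\ge1/C .
\]
Then every derivative of $v$ is bounded on $D_{r/2}\times[0,\tau]$ in terms of
its order, of $n,r,\tau,C$, and of bounds for the derivatives of $v(\cdot,0)$
on $D_r$.
\end{proposition}

\begin{proof}
Let $\cC=\{A:0<A\le CI,\ Q_k(A)\ge1/C\}$. By \eqref{eq:q}, its closure is a
compact subset of $\Gamma$, and so the $q_i$ have a positive lower bound on
$\cC$. Hence the function
\[
\widetilde Q(B)=\inf_{A\in\cC}\dot Q^{ij}(A)B_{ij}
\]
is concave, homogeneous and uniformly elliptic on all symmetric matrices. It
equals $Q_k$ on $\cC$, because $Q_k$ is concave and homogeneous. With
$W=(1+|Dv|^2)^{1/2}$ and $\gamma=(I+Dv\otimes Dv)^{-1/2}$, the flow reads
\begin{equation}\label{eq:graph}
v_t=W\,Q_k(W^{-1}\gamma D^2v\,\gamma)=\widetilde Q(\gamma D^2v\,\gamma).
\end{equation}

Extend $v$ to $-1\le t<0$ as $v(\cdot,0)+t\,v_t(\cdot,0)$. Then $v_t$ and
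$D^2v$ are continuous and bounded, so by interpolation $\gamma(y,t)$ is bounded
in $C^\alpha$. The function $f=v_t-\widetilde Q(\gamma D^2v\,\gamma)$ vanishes
for $t\ge0$, and its Lipschitz norm is controlled by the initial data. Part
(a), applied to $G(B,y,t)=\widetilde Q(\gamma B\gamma)$, bounds $v$ in
$C^{2+\alpha}$ over a slightly smaller ball. Differentiating the first equation
in \eqref{eq:graph}, we see that each $\bd v/\bd y_l$ solves a uniformly
parabolic linear equation whose coefficients are smooth functions of
$(Dv,D^2v)$. Part (b) and induction on $m$ complete the proof.
\end{proof}

\section{Long time existence}

It remains to construct the closed solutions and to pass to the limit.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $X=(x,x_{n+1})$, and let $K_0=\{X\in\Omega\times\R:x_{n+1}>u_0(x)\}$. By
(i)--(iii), we have $\bd K_0=\Sigma_0$, and
\begin{equation}\label{eq:proper}
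\overline{K_0}\cap\{x_{n+1}\le c\}\ \text{ is a compact subset of
$\Omega\times\R$ for every $c$.}
\end{equation}

\smallskip
\noindent{\em Step 1: The closed approximations.}
For small $\eps>0$, define on $\Omega\times\R$
\[
f_\eps(X)=u_0(x)-x_{n+1}+\eps(1+|X|^2),\qquad K_0^\eps=\{f_\eps<0\}.
\]
The sets $K_0^\eps$ increase to $K_0$ as $\eps\downarrow0$. Where $f_\eps\le0$
we have $x_{n+1}\le1/\eps$, so $\{f_\eps\le0\}$ is compact by
\eqref{eq:proper}. Since $D^2f_\eps>0$ and $f_\eps$ takes negative values,
$\Sigma_0^\eps=\{f_\eps=0\}$ is a smooth closed strictly convex hypersurface.

On compact sets $f_\eps\to f_0$ smoothly, and $Df_0\ne0$. Thus
$\Sigma_0^\eps\to\Sigma_0$ smoothly in every bounded region. By (iv), for each
ball $B\subset\rno$ there are $\delta,\Lambda>0$ such that
\begin{equation}\label{eq:initial}
Q_k\ge\delta\quad\text{and}\quad\lambda_{\max}\le\Lambda
\qquad\text{on $\Sigma_0^\eps\cap B$, for all small $\eps$.}
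\end{equation}

Let $\Sigma_t^\eps$ be the solution given by Theorem \ref{thm:closed}. Let
$K_t^\eps$ be the open set it encloses, taken to be empty from the extinction
time on. These sets decrease in $t$, and by the comparison principle they
increase as $\eps\downarrow0$. We define convex open sets and their boundaries
by
\[
K_t=\bigcup_\eps K_t^\eps,\qquad\Sigma_t=\bd K_t .
\]
It suffices to verify the conclusions of the theorem on $[0,\tau]$, for each
fixed $\tau<T$.

\smallskip
\noindent{\em Step 2: Enclosed balls and rays.}
Choose $\rho\in(0,R)$ and $r>0$ with
\[
(2r)^2=\rho^2-\frac{2(n-k+1)}{k}\,\tau .
\]
Since $Q_k(1,\dots,1)=(n-k+1)/k$, a sphere of radius $\rho$ shrinks to radius
$2r$ in time $\tau$. If $\overline{B_\rho(Y)}\subset K_0$, then this ball lies
in $K_0^\eps$ for all small $\eps$. By comparison and Theorem \ref{thm:closed},
$\Sigma_t^\eps$ then exists beyond time $\tau$, and
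$B_{2r}(Y)\subset K_\tau^\eps$.

There is such a point $Y$, because $\Omega$ contains a closed ball of radius
$\rho$ and $u_0$ is bounded on it. We move the origin to $Y$, and from now on
we take $\eps$ so small that $B_{2r}\subset K_\tau^\eps$. If a ray from the
origin lies in $K_0$, then by convexity
$\overline{B_\rho(Y')}\subset K_0$ for every point $Y'$ of the ray. Therefore
\begin{equation}\label{eq:ray}
\text{every ray from the origin which lies in $K_0$ also lies in $K_\tau$.}
\end{equation}

\smallskip
\noindent{\em Step 3: Passing to the limit.}
Let $X\notin K_\tau$, and take rotated coordinates $(y,z)\in\rn\times\R$ in
which $X$ lies on the negative $z$-axis. By \eqref{eq:ray}, there is $d>0$ with
$(0,-d)\notin K_0$. For $y\in D_{2r}$ we have $(-y,0)\in K_0$, and so
$(y,-2d)\notin K_0$ by convexity. A line through an interior point of a convex
set meets the boundary transversally. Hence, for $t\le\tau$, the part of
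$\Sigma_t^\eps$ in $D_{2r}\times(-\infty,0)$ is the graph of a smooth convex
function $v^\eps(\cdot,t)$ with
\[
-2d\le v^\eps<0\ \text{ on }D_{2r},\qquad\text{and so}\qquad
|Dv^\eps|\le2d/r\ \text{ on }D_r .
\]
As $\eps\downarrow0$, the functions $v^\eps$ decrease to a function $v$, whose
graphs are the corresponding parts of $\Sigma_t$. At $t=0$ the convergence is
smooth on $\overline{D_r}$, by Step 1.

Choose $L$ so large that $\psi\ge1$ on all these graphs. By \eqref{eq:initial}
and Theorems \ref{thm:lower} and \ref{thm:curv}, the graphs of $v^\eps$ satisfy
$Q_k\ge1/C$ and $\lambda_{\max}\le C$, with $C$ independent of $\eps$.
Proposition \ref{prop:reg} now shows that $v^\eps\to v$ smoothly on
$D_{r/2}\times[0,\tau]$. The limit has $A\in\Gamma$ by \eqref{eq:q}, and it
moves with normal speed $Q_k$.

The open half-cylinders $D_{r/2}\times(-\infty,0)$ obtained in this way cover
the complement of the open set $K_\tau$, and $K_\tau$ meets no $\Sigma_t$ with
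$t\le\tau$. Thus
\[
\cM=\{(X,t):X\in\Sigma_t,\ 0\le t\le\tau\}
\]
is a smooth properly embedded hypersurface of $\rno\times[0,\tau]$, and the
vector field $(Q_k\vec n,1)$ is tangent to it. In particular, each $\Sigma_t$
is smooth, complete and convex, with $Q_k>0$.

\smallskip
\noindent{\em Step 4: The parametrization and the graph property.}
By \eqref{eq:ray}, each $K_t$ contains the ray from the origin in the direction
$\vec e_{n+1}$. Hence $\nu=\langle\vec n,\vec e_{n+1}\rangle\ge0$. Along an
integral curve of $(Q_k\vec n,1)$ we have
\[
\frac d{dt}|X|^2=-2Q_ks\le0,\qquad\frac d{dt}x_{n+1}=Q_k\nu\ge0 .
\]
The first inequality keeps the curve in a compact subset of $\cM$ forward in
time. By \eqref{eq:proper}, the second does so backward in time. So every
integral curve is defined on all of $[0,\tau]$, and the field generates
diffeomorphisms $\Phi_t:\Sigma_0\to\Sigma_t$. The maps
$F(\cdot,t)=\Phi_t\circ F_0$ solve \eqref{eq:flow}, have images $\Sigma_t$, and
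do not depend on the choice of $\tau$.

Finally, $\heat\nu\ge0$ by \eqref{eq:n}, and $\nu>0$ at $t=0$. The strong
maximum principle gives $\nu>0$ everywhere. Thus the vertical line through any
point of $\Sigma_t$ enters $K_t$ there, transversally and from below. It
follows that $\Sigma_t$ is the graph of a smooth convex function $u(\cdot,t)$
over the projection of $K_t$ to $\rn$, which is open and convex. Since
$K_t\subset K_0$, we have $u(\cdot,t)\ge u_0$, and by \eqref{eq:proper} the
sublevel sets of $u(\cdot,t)$ are compact. This gives (i)--(iii) for
$\Sigma_t$, and (iv) was shown in Step 3.
\end{proof}

\end{document}
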